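# Optimal decay of the fluid-structure semigroup and $L^3$-stability for a rigid body of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body moves freely in a viscous incompressible fluid filling $\mathbb R^3$, with the Navier or the no-slip condition on its surface. We determine the optimal large time decay of the linearized motion. The gradient of the fluid-structure semigroup obeys the $L^q$-$L^r$ estimates of the heat semigroup without the restriction $r\le3$, and the angular velocity gains a factor $t^{-1/2}$ over the translational one. We then prove that the nonlinear problem has a unique global solution for small data in $L^3$, whatever the shape of the body. This was known only for a ball. The solution decays at the optimal linear rates.

MSC: 35Q35, 76D05, 74F10

Keywords: Fluid-structure interaction, Navier boundary condition, Optimal decay, Critical space.

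## 1. Introduction

This paper concerns the large time behavior of a rigid body $\mathscr B$ that moves freely through a viscous incompressible fluid. Seen from a frame fixed in the body, the fluid fills $\Omega=\mathbb R^3\setminus\overline{\mathscr B}$. Its velocity $u$ and pressure $\mathfrak p$, and the translational and angular velocities $\eta,\omega$ of the body, satisfy (see [G1])
$$
\partial_tu+(u-\eta)\cdot\nabla u-\mathcal R_\omega u=\Delta u-\nabla\mathfrak p,\qquad \operatorname{div}u=0,\tag{1.1}
$$
$$
m\eta'+m\,\omega\times\eta+\int_{\partial\Omega}\mathbb S\nu=0,\qquad J\omega'+\omega\times J\omega+\int_{\partial\Omega}x\times\mathbb S\nu=0,\tag{1.2}
$$
with $u\to0$ at infinity. Here
$$
\mathcal R_\omega u=(\omega\times x)\cdot\nabla u-\omega\times u,\qquad \mathbb S=2\mathbb Du-\mathfrak p\,\mathbb I,
$$
$\mathbb Du$ is the symmetric gradient, and $\nu$ is the unit normal pointing into $\mathscr B$. The body has constant density $\rho>0$, mass $m$ and inertia tensor $J$. On $\partial\Omega$ we impose either the Navier condition with friction $\alpha\ge0$,
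$$
\nu\cdot(u-\eta-\omega\times x)=0,\qquad [(2\mathbb Du)\nu]_\tau+\alpha(u-\eta-\omega\times x)_\tau=0,\tag{1.3}
$$
where $\tau$ marks the tangential part, or the no-slip condition
$$
u=\eta+\omega\times x.\tag{1.4}
$$

Dropping the quadratic terms gives a linear system, whose solution operator is the fluid-structure semigroup. Its $L^q$-$L^r$ estimates are due to Ervedoza, Maity and Tucsnak [EMT] under (1.4), see also Hishida [H2]. Under (1.3) they were proved by Hishida and Jin [HJ], following work of Jin [J]. The rates in [HJ] are those of the Stokes flow past a fixed obstacle, found by Iwashita [I] and by Maremonti and Solonnikov [MS]. In particular, for data in $L^q$ and $r>3$, both $\|\nabla u(t)\|_r$ and $|\omega(t)|$ are bounded by $t^{-3/(2q)}$. For a fixed obstacle this gradient bound cannot be improved [MS]. Whether the same is true for a free body is left open in [HJ, Remark 2.1].

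For the nonlinear problem, global solutions with small $L^3$ data, in the spirit of Kato [K], were constructed in [EMT, H2, HJ] when $\mathscr B$ is a ball. The obstacle for other shapes is the unbounded coefficient in $\mathcal R_\omega$, and [H2, HJ] state that this case is beyond their methods. Under (1.4), there are global results for arbitrary shape with smoother and more localized data. Cumsille and Takahashi [CT], Galdi [G3], and Galdi and Maremonti [GM] treat small data in $H^1$. Maity and Tucsnak [MT] obtain decay rates in a maximal regularity class, for data that bring the body to a final position. Galdi and Prša [GP] recently proved regularity under the Prodi–Serrin condition.

We settle both questions, under either boundary condition. Theorem 2.1 improves the linear rates of [HJ] and shows that the new rates are optimal. Theorem 2.2 gives the $L^3$ theory for a body of arbitrary shape.

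The linear improvement comes from Galilean invariance. A constant velocity field solves the free body problem, whereas a fixed obstacle resists it. So we compare the solution with a whole space flow that has been made *constant*, rather than zero, near the body. The error is then driven by the gradient of that flow, which decays faster than the flow itself. A similar gain is known for the exterior Stokes problem with the Neumann condition [SS]. Faster decay of the angular velocity was observed for a disk in the plane in [EHL].

For the nonlinear problem we write the solution as the sum of an outer and an inner part. The outer part solves a whole space problem, from which $\mathcal R_\omega$ is removed exactly by rotating the frame, as in [H1]. The inner part solves the fluid-structure problem without rotation and with compactly supported forcing. It therefore decays in space, so $\mathcal R_\omega$ can be applied to it and the far part of the result passed to the outer equation. Systems of this inner–outer type are familiar from gluing constructions such as [DPW].

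Section 2 fixes the setting and states the theorems. Section 3 collects the cut-off operators and a far field estimate. Theorem 2.1 is proved in Section 4. The splitting is set up in Section 5 and used in Section 6 to prove Theorem 2.2.

## 2. Results

### 2.1. Fluid-structure operator

Let $B_R=\{|x|<R\}$ and $\Omega_R=\Omega\cap B_R$. We assume that $\mathscr B$ and $\Omega$ are domains, $\overline{\mathscr B}\subset B_1$ and $\int_{\mathscr B}x\,dx=0$. Under (1.3) we assume $\partial\Omega\in C^{2,1}$ and $0\le\alpha\in C^1(\partial\Omega)$, as in [HJ]. Under (1.4) we take $\partial\Omega$ smooth.

Let $L^q_{\rm R}$ consist of the fields $U\in L^q(\mathbb R^3)^3$ that are rigid on $\mathscr B$:
$$
U=u\mathbf 1_\Omega+(\eta_U+\omega_U\times x)\mathbf 1_{\mathscr B}.
$$
The fluid parts of $U,W,D,\Phi$ are denoted by $u,w,d,\phi$. The symbol $\|\cdot\|_q$ is the $L^q$ norm over $\Omega$ for fluid parts and over $\mathbb R^3$ otherwise. Derivatives of fields in $L^q_{\rm R}$ are measured in $\Omega$ only. We use the pairing $\langle U,\Phi\rangle_\rho=\int_\Omega U\cdot\Phi+\rho\int_{\mathscr B}U\cdot\Phi$ and the conventions $(a\otimes b)_{ij}=a_ib_j$, $(\operatorname{div}G)_i=\partial_jG_{ij}$.

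For $1<q<\infty$ let $X_q=\{U\in L^q_{\rm R}:\operatorname{div}U=0\text{ in }\mathbb R^3\}$. Its elements satisfy the first condition in (1.3). There is a bounded projection $\mathbb P:L^q_{\rm R}\to X_q$, symmetric for $\langle\cdot,\cdot\rangle_\rho$, such that $U-\mathbb PU$ is a gradient in $\Omega$ [H2, Proposition 3.1]. The fluid-structure operator is
$$
AU=\mathbb P\Big[-\Delta u\,\mathbf 1_\Omega+\Big(\frac1m\int_{\partial\Omega}(2\mathbb Du)\nu+\Big(J^{-1}\!\int_{\partial\Omega}y\times(2\mathbb Du)\nu\Big)\times x\Big)\mathbf 1_{\mathscr B}\Big].
$$
Its domain $D_q(A)$ consists of all $U\in X_q$ such that $u\in W^{2,q}(\Omega)$ and the boundary condition holds.

### 2.2. Axisymmetric bodies with full slip

Following [HJ], we distinguish three cases and define an orthogonal projection $\Pi$ of $\mathbb R^3$.

- Case (i): $\alpha\equiv0$ and $\mathscr B$ is a ball. Then $\Pi=\mathbb I$.
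- Case (ii): $\alpha\equiv0$ and $\mathscr B$ has exactly one axis of rotational symmetry $\mathbb R\gamma$, $|\gamma|=1$. Then $\Pi=\gamma\otimes\gamma$.
- Case (iii): all other situations, including (1.4). Then $\Pi=0$.

The fields $(\Pi a\times x)\mathbf 1_{\mathscr B}$, $a\in\mathbb R^3$, are stationary. To remove them, put
$$
\widetilde F=F-(\Pi\omega_F\times x)\mathbf 1_{\mathscr B},\qquad \widetilde X_q=\{F\in X_q:\widetilde F=F\},\qquad S(t)F=e^{-tA}\mathbb P\widetilde F .
$$
The projection $F\mapsto\widetilde F$ is symmetric and commutes with $\mathbb P$ and $e^{-tA}$ [HJ, Section 5.1]. Throughout,
$$
\kappa=\tfrac32\big(\tfrac1q-\tfrac1r\big).
$$

We use the following known facts about $A$. For (1.3) see [J] and [HJ, Section 2.1 and Theorem 2.1]. For (1.4) see [EMT, H2].

**Proposition 2.1.** *Let $1<q\le r<\infty$. The operator $-A$ generates a bounded analytic semigroup on $X_q$, and $A_q^*=A_{q'}$ with respect to $\langle\cdot,\cdot\rangle_\rho$. Moreover,*
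$$
\|u\|_{W^{2,q}(\Omega)}\le C(\|AU\|_q+\|U\|_q),\qquad U\in D_q(A),\tag{2.1}
$$
$$
\|S(t)F\|_r\le Ct^{-\kappa}\|F\|_q,\qquad t>0,\ F\in L^q_{\rm R}.\tag{2.2}
$$

In the nonlinear problem $\sigma=\Pi\omega$ is also conserved. Indeed, in cases (i) and (ii) the stress is normal to $\partial\Omega$ and exerts no torque about an axis of symmetry, and $\Pi(\omega\times J\omega)=0$. The rotations about $\sigma$ preserve $\mathscr B$ and $J$, so we may pass to a frame that does not follow this spin. Write the angular velocity of the body in the new frame as $\omega+\sigma$, with $\Pi\omega=0$. Then (1.1)–(1.3) keep their form, except that $\omega\times J\omega$ becomes $\omega\times J(\omega+\sigma)$. In case (iii) nothing changes.

With $\eta=\eta_U$ and $\omega=\omega_U$, the initial value problem for data $U_0\in X_3$ is therefore
$$
\partial_tU+AU=\mathbb P\big(\mathcal L_\omega U+N(U)\big),\qquad U(0)=\widetilde U_0,\tag{2.3}
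$$
where $\sigma=\Pi\omega_{U_0}$ and
$$
\mathcal L_\omega W=(\mathcal R_\omega w)\mathbf 1_\Omega-(\omega\times\eta_W)\mathbf 1_{\mathscr B},
$$
$$
N(U)=-\{(u-\eta)\cdot\nabla u\}\mathbf 1_\Omega-\big\{J^{-1}\big(\omega\times J(\omega+\sigma)\big)\times x\big\}\mathbf 1_{\mathscr B}.
$$
Both fields are unchanged by $F\mapsto\widetilde F$.

Since $\mathcal L_\omega U$ need not lie in any $L^q$, we understand (2.3) and similar equations weakly. That is, for every compactly supported $\Phi\in D_2(A)$,
$$
\tfrac d{dt}\langle U,\Phi\rangle_\rho+\langle U,A\Phi\rangle_\rho=\langle\mathcal L_\omega U+N(U),\Phi\rangle_\rho .
$$
A *Kato solution* on $[0,T)$ is a solution $U\in C([0,T);\widetilde X_3)$ such that $\nabla u$ is locally bounded on $(0,T)$ with values in $L^3\cap L^6$, and
$$
t^{1/2}\|\nabla u(t)\|_3+t^{3/4}\|\nabla u(t)\|_6\to0\qquad(t\to0).
$$

### 2.3. Main theorems

**Theorem 2.1.** *Let $1\le q\le r\le\infty$ with $(q,r)\ne(1,1),(\infty,\infty)$. Let $F\in L^q_{\rm R}$; if $q=1$, assume also that $F\in L^p$ for some $p\in(1,\infty)$. Let $u,\eta,\omega$ be the components of $S(t)F$.*

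*1. For all $t>0$,*
$$
\|S(t)F\|_r\le Ct^{-\kappa}\|F\|_q,\qquad \|\nabla u(t)\|_r\le Ct^{-\frac12-\kappa}\|F\|_q,\tag{2.4}
$$
$$
|\eta(t)|\le Ct^{-\frac3{2q}}\|F\|_q,\qquad |\omega(t)|\le Ct^{-\frac12-\frac3{2q}}\|F\|_q .\tag{2.5}
$$
*For $t\ge1$ and $F\in X_2\cap L^\infty$, these estimates also hold with $q=r=\infty$.*

*2. If $r<\infty$, then for all $t>0$,*
$$
\|\nabla^2u(t)\|_r\le Ct^{-1-\kappa}(1+t)^{\max\{\frac12-\frac3{2r},0\}}\|F\|_q .\tag{2.6}
$$

*3. Let $G\in L^q(\mathbb R^3)^{3\times3}$ satisfy $G\nu|_{\partial\Omega}=0$ and $\operatorname{div}G\in L^p_{\rm R}$ for some $p\in(1,\infty)$. Then for $j=0,1$ and $t>0$,*
$$
\|\nabla^jS(t)\operatorname{div}G\|_r\le Ct^{-\frac{1+j}2-\kappa}\|G\|_q .\tag{2.7}
$$

*4. The five estimates in (2.4)–(2.6) are optimal, except that $\omega\equiv0$ in case (i). More precisely, for each of them there is $c>0$ with the following property. For every large $t$, some nonzero $F\in\widetilde X_2\cap C_0^\infty$ satisfies the reverse inequality with constant $c$.*

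**Remark 2.1.** For $t\ge1$, the rates that change from [HJ, Theorem 2.1] are as follows. The cases $q=1$ and $q=\infty$ are not covered there.

| quantity | range | [HJ] | Theorem 2.1 |
|---|---|---|---|
| $\nabla u$ in $L^r$ | $r>3$ | $t^{-3/(2q)}$ | $t^{-1/2-\kappa}$ |
| $\omega$ | all $q$ | $t^{-3/(2q)}$ | $t^{-1/2-3/(2q)}$ |
| $\nabla^2u$ in $L^r$ | $3/2<r\le3$ | $t^{-3/(2q)}$ | $t^{-1-\kappa}$ |
| $\nabla^2u$ in $L^r$ | $r>3$ | $t^{-3/(2q)}$ | $t^{-1/2-3/(2q)}$ |
| $S(t)\operatorname{div}G$ in $L^r$ | $q<3/2$ | $t^{-3/2+3/(2r)}$ | $t^{-1/2-\kappa}$ |

**Theorem 2.2.** *Let $\mathscr B$ have arbitrary shape. There are $\varepsilon_*,C>0$ with the following property. Let $U_0\in X_3$ satisfy $\|\widetilde U_0\|_3\le\varepsilon_*$, and in case (ii) let also $|\sigma|\le\varepsilon_*$. Then (2.3) has a unique Kato solution on $[0,\infty)$. For $3\le r\le\infty$ and $t>0$,*
$$
\|U(t)\|_r+t^{1/2}\|\nabla u(t)\|_r\le Ct^{-\frac12+\frac3{2r}}\|\widetilde U_0\|_3,\qquad (1+t)|\omega(t)|\le C\|\widetilde U_0\|_3.\tag{2.8}
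$$
*As $t\to\infty$,*
$$
\|u(t)\|_r=o\big(t^{-\frac12+\frac3{2r}}\big),\quad \|\nabla u(t)\|_r=o\big(t^{-1+\frac3{2r}}\big),\quad |\eta(t)|=o(t^{-1/2}),\quad|\omega(t)|=o(t^{-1}).\tag{2.9}
$$
*The solution is strong. The functions $\partial_tu$, $\nabla^2u$, $\nabla\mathfrak p$, $\eta'$, $\omega'$ are square integrable on compact subsets of $\overline\Omega\times(0,\infty)$, and the equations and boundary conditions hold almost everywhere.*

**Remark 2.2.** The rates in (2.8) are the optimal linear ones for $q=3$. They are new even for a ball, where [HJ, Theorem 2.2] gives $o(t^{-1/2})$ for $|\omega|$ and for $\|\nabla u\|_r$.

**Remark 2.3.** We do not treat $q=r=1$, nor $q=r=\infty$ for small $t$. Our constants depend on $\alpha$ only through those in Proposition 2.1. Whether the latter stay bounded as $\alpha\to\infty$, see [HJ, Remark 2.3], is not decided here.

## 3. Preparatory results

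### 3.1. Cut-off operators

Fix radial functions $\chi\in C_0^\infty(B_3)$ and $\psi\in C_0^\infty(B_6)$, with $\chi=1$ on $B_2$ and $\psi=1$ on $B_5$. For $O\in SO(3)$ put $(R_Ov)(x)=O^\top v(Ox)$.

Let $\mathbb B$ be the Bogovskii operator of the shell $\{3/2<|x|<3\}$, see [G2, Section III.3]. It maps $W^{k,p}_0$ boundedly into $W^{k+1,p}_0$ for $k\ge0$ and $1<p<\infty$, and $\operatorname{div}\mathbb Bg=g$ when $\int g=0$. We replace $\mathbb Bg$ by its average $\int_{SO(3)}R_O^{-1}\mathbb B(g\circ O)\,dO$. The new operator has the same properties and commutes with rotations. An equivariant inverse of the divergence is also used in [GP].

With $\bar v$ the mean of $v$ over $B_3$, define
$$
\mathcal E_0v=(1-\chi)v+\mathbb B[\nabla\chi\cdot v],\qquad \mathcal Ev=\bar v+\mathcal E_0(v-\bar v),\qquad \mathcal Cv=\mathcal E\Delta v-\Delta\mathcal Ev .
$$
The operators $\mathcal E_0$ and $\mathcal E$ commute with each $R_O$, preserve solenoidal fields, and are bounded on $L^p(B_R)$ for $1<p\le\infty$ and $3\le R\le\infty$. They leave $v$ unchanged outside $B_3$. On $B_{3/2}$ we have $\mathcal E_0v=0$ and $\mathcal Ev=\bar v$. Hence $\mathcal Cv$ is supported in $\overline{B_3}$ and is constant on $B_{3/2}$.

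Since $\mathcal Ev-v=(\mathcal E_0-1)(v-\bar v)$ and $\mathcal C=(\mathcal E-1)\Delta-\Delta(\mathcal E-1)$, the Poincaré inequality gives, for $k\ge0$ and $1<p<\infty$,
$$
\|\mathcal Ev-v\|_{W^{k+1,p}}\le C\|\nabla v\|_{W^{k,p}(B_3)},\qquad \|\mathcal Cv\|_{W^{k,p}}\le C\|\nabla v\|_{W^{k+1,p}(B_3)}.\tag{3.1}
$$
The point is that only derivatives of $v$ appear on the right. If $v\in W^{2,p}(\mathbb R^3)$ is solenoidal, then $\mathcal Ev$ is constant near $\overline{\mathscr B}$. So, under either boundary condition,
$$
\mathcal Ev\in D_p(A)\cap\widetilde X_p,\qquad A\mathcal Ev=-\Delta\mathcal Ev .\tag{3.2}
$$

We split data $F\in\widetilde X_p$ as
$$
F=F^{\rm out}+F^{\rm in},\qquad F^{\rm out}=(1-\psi)F+\mathbb B'[\nabla\psi\cdot F],
$$
where $\mathbb B'$ is the Bogovskii operator of $\{5<|x|<6\}$. Both parts belong to $\widetilde X_p$ and are bounded by $F$ in $L^q$ for $1<q\le\infty$. The first vanishes on $B_5$ and the second outside $B_6$.

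Cutting off with $\chi(x/R)$ and the dilated operator $\mathbb B$ approximates any element of $D_{3/2}(A)$, as $R\to\infty$, by compactly supported ones that agree with it on $B_R$. The convergence is in $W^{2,3/2}(\Omega)$. Thus weak formulations extend to such test functions whenever the terms lie in $L^3$ or have compact support.

Finally, for $U\in X_p$ with $\nabla u\in L^p$,
$$
\|u-\eta_U\|_{p,\Omega_6}\le C(\|\nabla u\|_p+|\omega_U|).\tag{3.3}
$$
Indeed, let $c$ be the mean of $u$ over $\Omega_6$. Then $-|\mathscr B|(\eta_U-c)=\int_{\partial\Omega}x\,\{\nu\cdot(u-c-\omega_U\times x)\}$, and the trace and Poincaré inequalities apply.

### 3.2. The Stokes flow far from its source

Let $P_0$ be the Helmholtz projection on $\mathbb R^3$. The kernel of $e^{t\Delta}P_0$ is the Oseen tensor $\mathcal O$, which satisfies
$$
|\nabla^k\mathcal O(x,t)|\le C_k(|x|^2+t)^{-(3+k)/2}.\tag{3.4}
$$
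If $a\in L^q$, $1<q<\infty$, vanishes on $B_5$, then Hölder's inequality gives
$$
\|\nabla^ke^{t\Delta}P_0a\|_{\infty,B_4}\le C(1+t)^{-\frac k2-\frac3{2q}}\|a\|_q,\qquad t\ge0,\ k\ge0 .\tag{3.5}
$$
For $e^{t\Delta}a$ the same bound holds, also when $q=\infty$.

Let $\|f\|_*$ be the supremum of $|\int f\cdot\phi|$ over all $\phi$ in the unit ball of $C^1(\overline{B_7})$ that vanish on $B_{3/2}$.

**Lemma 3.1.** *Let $D:[0,T)\to L^3(\mathbb R^3)$ be weakly continuous and solenoidal, and let $f\in L^1_{\rm loc}([0,T);L^1)$. Suppose that $D(0)$ and $f(t)$ vanish outside $B_6$, and that*
$$
\frac d{dt}\int D\cdot\phi=\int(D\cdot\Delta\phi+f\cdot\phi)
$$
*for all solenoidal $\phi\in C_0^\infty(\{|x|>1\})$. Then for $|x|>8$ and $j=0,1$,*
$$
|x|^{\frac94+j}|\nabla^jD(x,t)|\le C\|D(t)\|_{1,B_3}+\frac{C\|D(0)\|_1}{(1+t)^{3/8}}+C\int_0^t\frac{\|f(s)\|_*+\|D(s)\|_{1,B_3}}{(1+t-s)^{3/8}}\,ds .
$$

*Proof.* Let $b\in C_0^\infty(\{|x|>8\})^3$, and let $a$ be $b$ if $j=0$ and a first derivative of $b$ if $j=1$. Put $\phi(s)=e^{(t-s)\Delta}P_0a$ and test the equation with $\mathcal E_0\phi(s)$. Since $D(t)$ is solenoidal, $\int D(t)\cdot P_0a=\int D(t)\cdot a$. Hence
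$$
\begin{aligned}
\int D(t)\cdot a={}&\int D(t)\cdot(1-\mathcal E_0)\phi(t)+\int D(0)\cdot\mathcal E_0\phi(0)\\
&+\int_0^t\!\!\int\big\{D\cdot(\Delta\mathcal E_0-\mathcal E_0\Delta)\phi+f\cdot\mathcal E_0\phi\big\}.
\end{aligned}
$$
The fields $(1-\mathcal E_0)\phi$ and $(\Delta\mathcal E_0-\mathcal E_0\Delta)\phi$ are supported in $\overline{B_3}$. Their maxima, and the $C^1(\overline{B_7})$ norm of $\mathcal E_0\phi$, are bounded by $C\|\phi\|_{C^2(B_7)}$. By (3.4),
$$
\|\phi(s)\|_{C^2(B_7)}\le C\int\frac{|b(x)|\,dx}{(|x|^2+t-s)^{(3+j)/2}}\le C(1+t-s)^{-3/8}\int|x|^{-\frac94-j}|b(x)|\,dx .
$$
As $b$ is arbitrary, the lemma follows. ∎

## 4. Proof of Theorem 2.1

### 4.1. Decay estimates

We may assume $F\in\widetilde X_q$ when $1<q<\infty$. In that range, (2.4)–(2.6) for $t\le2$ follow from Proposition 2.1 and the Gagliardo–Nirenberg inequality. The next lemma handles large times.

**Lemma 4.1.** *Let $3<q\le\infty$. Put $p=q$ if $q<\infty$ and $p=6$ if $q=\infty$. For $F\in\widetilde X_p\cap L^q$ set*
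$$
v(t)=e^{t\Delta}F^{\rm out},\qquad W(t)=S(t)F-\mathcal Ev(t).
$$
*Then for $t\ge1$,*
$$
\|w(t)\|_{W^{2,p}(\Omega)}+|\eta_W(t)|+|\omega_W(t)|\le Ct^{-\frac12-\frac3{2q}}\|F\|_q .
$$

*Proof.* Let $g=\mathcal Cv$. By (3.2), $\partial_tW+AW=-g$ and $W(0)=F^{\rm in}$. Also $g(0)=0$, since $F^{\rm out}$ vanishes on $B_5$. By (3.1) and (3.5),
$$
\|g(t)\|_p+\|\partial_tg(t)\|_p\le C(1+t)^{-\frac12-\frac3{2q}}\|F\|_q .
$$
Since $p>3$, we can fix $\beta$ with $1<\beta<\frac32(1-\frac1p)$. For $f$ supported in $\overline{B_6}$, (2.2) gives $\|S(t)f\|_p\le C(1+t)^{-\beta}\|f\|_p$. We apply this to
$$
W=S(t)F^{\rm in}-\int_0^tS(t-s)g\,ds,\qquad \partial_tW=-AS(t)F^{\rm in}-\int_0^tS(t-s)\partial_sg\,ds .
$$
Because $\frac12+\frac3{2q}<1<\beta$, we get $\|W\|_p+\|\partial_tW\|_p\le Ct^{-\frac12-\frac3{2q}}\|F\|_q$ for $t\ge1$. The equation gives the same bound for $\|AW\|_p$, and (2.1) completes the proof. ∎

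*Items 1 and 2.* The field $\mathcal Ev$ has zero angular velocity, and $W^{2,p}\subset W^{1,\infty}$. So Lemma 4.1, (3.1), (3.5) and the heat estimates give (2.4) and (2.5) for $t\ge1$, $3<q\le\infty$ and $r\in\{q,\infty\}$. They also give $\|\nabla^2u\|_{q,\Omega_3}\le Ct^{-\frac12-\frac3{2q}}\|F\|_q$ for $3<q<\infty$.

Now write $S(t)=S(t/2)S(t/2)$ and use (2.2) to reach a large intermediate exponent. For all $1<q\le r<\infty$ and $t\ge2$ we obtain $\|S(t)F\|_\infty\le Ct^{-3/(2q)}\|F\|_q$ and
$$
\|\nabla u\|_\infty+|\omega|+\|\nabla u\|_{W^{1,r}(\Omega_3)}\le Ct^{-\frac12-\frac3{2q}}\|F\|_q .\tag{4.1}
$$

Next take $q=r\in(1,\infty)$ and $U=S(t)F$. In $\Omega$ we have $-\Delta u+\nabla\mathfrak p=AU$. Normalize $\mathfrak p$ to have mean zero over $\Omega_3$, so that $\|\mathfrak p\|_{r,\Omega_3}\le C(\|AU\|_r+\|\nabla^2u\|_{r,\Omega_3})$. Let $c$ be the mean of $u$ over $\Omega_3$, and extend $u^\sharp=u-\chi(u-c)$ by $c$ to $\mathscr B$. Then $\operatorname{div}u^\sharp=-\nabla\chi\cdot(u-c)$ and
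$$
\Delta u^\sharp=\nabla\big((1-\chi)\mathfrak p\big)+\mathfrak p\nabla\chi-(1-\chi)AU-2\nabla\chi\cdot\nabla u-(\Delta\chi)(u-c).
$$
From $\Delta u^\sharp=P_0\Delta u^\sharp+\nabla\operatorname{div}u^\sharp$, the Calderón–Zygmund inequality and (4.1), we get
$$
\|\nabla^2u^\sharp\|_r\le C\big(\|AU\|_r+\|\nabla u\|_{W^{1,r}(\Omega_3)}\big)\le C\big(t^{-1}+t^{-\frac12-\frac3{2r}}\big)\|F\|_r .
$$
Together with (4.1), this is (2.6) for $q=r$. If $r\le3$, the inequality $\|\nabla u^\sharp\|_r^2\le C\|u^\sharp\|_r\|\nabla^2u^\sharp\|_r$ and (4.1) also give $\|\nabla u\|_r\le Ct^{-1/2}\|F\|_r$. Composing with (2.2) proves items 1 and 2 for $q>1$.

For $q=1$ and $1<r<\infty$, the first estimate in (2.4) is dual to the $L^{r'}$-$L^\infty$ estimate just proved. The others follow by composition.

*Item 3.* Let $\Phi\in L^\infty_{\rm R}$ have compact support. Since $G\nu=0$, integration by parts in $\Omega$ and in $\mathscr B$ gives
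$$
|\langle S(t)\operatorname{div}G,\Phi\rangle_\rho|\le C\|G\|_q\big(\|\nabla S(t)\Phi\|_{q'}+|\omega_{S(t)\Phi}|\big).
$$
By item 1 for the pair $(r',q')$, the bracket is at most $Ct^{-\frac12-\kappa}\|\Phi\|_{r'}$. For its second term we use (2.5) if $t\ge1$, and the first estimate in (2.4) if $t\le1$. This is (2.7) for $j=0$. The case $j=1$ follows by composition with (2.4).

We record a consequence. Let $t_*=\min\{t,1\}$. If $f\in L^6_{\rm R}$ is supported in $\overline{B_6}$, then (2.4), with $q=6$ for $t\le1$ and $q=12/11$ for $t\ge1$, gives
$$
\|S(t)f\|_6+\|\nabla S(t)f\|_6+\|\nabla S(t)f\|_\infty\le Ct_*^{-3/4}(1+t)^{-9/8}\|f\|_6 .\tag{4.2}
$$
For $t\ge1$, the norm $\|f\|_6$ may be replaced by $\|f\|_2$.

### 4.2. Optimality

Let $t=\vartheta L^2$, where $\vartheta>0$ is small and fixed and $L$ is large. Each datum $F$ below is smooth, solenoidal, compactly supported and rigid on $B_2$. Thus $AF=-\Delta F$ and
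$$
S(t)F-F=\int_0^tS(s)\Delta F\,ds.\tag{4.3}
$$

*(a) The estimates (2.4), and (2.6) for $r\le3$.* Let $F=\varphi(x/L)$, where $0\ne\varphi\in C_0^\infty(B_2\setminus\overline{B_1})$ is solenoidal. By (4.3), $\|S(t)F-F\|_2\le C\vartheta L^{3/2}$. Integrating by parts, we get for $j=0,1,2$
$$
\int\nabla^ju(t):(\nabla^j\varphi)(x/L)\,dx\ge L^{3-j}\big(\|\nabla^j\varphi\|_2^2-C\vartheta\big).
$$
Hence $\|\nabla^ju(t)\|_r\ge cL^{-j+3/r}$, while $\|F\|_q=CL^{3/q}$.

*(b) The estimates (2.5).* Let $e$ be a unit vector and $F=\frac12\operatorname{curl}(\chi(x/L)\,e\times x)$. Then $F=e$ on $B_{2L}$, $\|F\|_q=CL^{3/q}$ and $\|\Delta F\|_6=CL^{-3/2}$. By (4.3) and (2.5) with $q=6$, we have $|\eta(t)-e|\le C\vartheta^{3/4}$.

Outside case (i) we may choose $e$ with $\Pi e=0$. Take $F=-\frac12\operatorname{curl}(\chi(x/L)|x|^2e)$. Then $F=e\times x$ on $B_{2L}$, $\|F\|_q=CL^{1+3/q}$ and $\|\Delta F\|_6=CL^{-1/2}$. In the same way, $|\omega(t)-e|\le C\vartheta^{1/4}$.

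*(c) The estimate (2.6) for $r>3$.* Choose coordinates with $\int_{\mathscr B}x_ix_j=0$ for $i\neq j$. We claim that for $R>3$,
$$
\|\partial_1u_1\|_{1,\Omega_R}\le C_R\|\nabla^2u\|_{1,\Omega_R},\qquad U\in D_2(A).\tag{4.4}
$$
By the Poincaré inequality there are a vector $c$ and a trace-free matrix $Z$ with $\|u-c-Zx\|_{W^{1,1}(\Omega_R)}\le C_R\|\nabla^2u\|_{1,\Omega_R}$. The divergence theorem in $\mathscr B$ gives
$$
\int_{\partial\Omega}x_1^2\,\nu\cdot u=\int_{\partial\Omega}x_1^2\,\nu\cdot(\eta_U+\omega_U\times x)=0,\qquad \int_{\partial\Omega}x_1^2\,\nu\cdot(c+Zx)=-2Z_{11}\int_{\mathscr B}x_1^2 .
$$
The trace inequality therefore bounds $|Z_{11}|$ by $C_R\|\nabla^2u\|_{1,\Omega_R}$, which proves (4.4).

Now let $F=\operatorname{curl}\big((\chi(x/L)-\chi(x))x_1x_2e_3\big)$. It equals $(x_1,-x_2,0)$ for $3\le|x|\le2L$, and $\|F\|_q\le CL^{1+3/q}$. We have $\Delta F=f_1+f_L$, where $f_1$ is independent of $L$ and supported in $\overline{B_3}$, and $\|f_L\|_6=CL^{-1/2}$. By (4.2) and (2.4),
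$$
\Big\|\nabla\!\int_0^tS(s)f_1\,ds\Big\|_6\le C,\qquad \Big\|\nabla\!\int_0^tS(s)f_L\,ds\Big\|_\infty\le C\vartheta^{1/4}.
$$
So for $4\le R\le L$, the mean of $\partial_1u_1(t)$ over $B_R\setminus B_3$ is at least $1-CR^{-1/2}-C\vartheta^{1/4}$. Fix $R$ large and $\vartheta$ small. Then (4.4) gives
$$
\|\nabla^2u(t)\|_r\ge c\ge c't^{-\frac12-\frac3{2q}}\|F\|_q .
$$
The proof of Theorem 2.1 is complete. ∎

## 5. Splitting of the nonlinear system

From now on we write $U_0$ for $\widetilde U_0$. In case (i) we have $\omega=0$, so $\sigma$ does not occur in (2.3) and we put $\sigma=0$. Let $0<T\le\infty$. No constant below depends on $T$.

### 5.1. The outer and inner equations

Let $a_3=0$, $a_6=1/4$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We consider solenoidal fields $v$ on $\mathbb R^3$ and fields $U,W$ with values in $\widetilde X_3$, all continuous on $(0,T)$ with values in $L^6$. With sums over $p\in\{3,6\}$ and suprema over $0<t<T$, define
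$$
\begin{aligned}
\|v\|_{\rm out}&=\sup\sum t^{a_p}\big(\|v\|_p+t^{1/2}\|\nabla v\|_p\big),\\
\|U\|_{\rm K}&=\sup\Big\{\sum t^{a_p}\big(\|U\|_p+t^{1/2}\|\nabla u\|_p\big)+t^{1/2}\|U\|_\infty+(1+t)|\omega_U|\Big\},\\
\|W\|_{\rm in}&=\sup\Big\{(1+t)t_*^{1/4}\big(\|W\|_6+t_*^{1/2}\|\nabla w\|_6\big)\\
&\qquad\quad+(1+t)^{1/3}\sum t_*^{a_p}\big(\|\langle x\rangle W\|_p+t_*^{1/2}\|\langle x\rangle^2\nabla w\|_p\big)\Big\}.
\end{aligned}
$$
For any continuous $Q(t)\in SO(3)$,
$$
\|\mathcal ER_Qv\|_{\rm K}\le C\|v\|_{\rm out},\qquad\|W\|_{\rm K}\le C\|W\|_{\rm in}.\tag{5.1}
$$
This follows from (3.1), the Gagliardo–Nirenberg inequality and, for $t\ge1$, the bound
$$
\|\nabla w\|_3\le C\|\nabla w\|_6^{1/2}\|\langle x\rangle^2\nabla w\|_6^{1/2}\le Ct^{-2/3}\|W\|_{\rm in}.
$$

Let $U$ and $W$ have finite norms. For the moment they are unrelated. Put $\eta=\eta_U$, $\omega=\omega_U$ and $\theta=\omega\times x$. Define $Q(t)\in SO(3)$ by $Q'x=Q(\omega\times x)$ and $Q(0)=\mathbb I$. Then for any field $a$,
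$$
\partial_t(R_Qa)=R_Q\partial_ta+\mathcal R_\omega R_Qa .\tag{5.2}
$$
We write $\hat a=R_Q^{-1}a$ for vector fields and $\hat H(x)=QH(Q^\top x)Q^\top$ for tensor fields.

In $\Omega$ put
$$
G=w\otimes\theta-\theta\otimes w-u\otimes(u-\eta),\qquad\text{so that}\qquad\operatorname{div}G=\mathcal R_\omega w-(u-\eta)\cdot\nabla u .
$$
Its far part $H=(1-\psi)G$, with $h=\operatorname{div}H$, drives the outer field
$$
v^+(t)=e^{t\Delta}U_0^{\rm out}+\int_0^te^{(t-s)\Delta}P_0\hat h(s)\,ds .\tag{5.3}
$$
Define the pressure $\pi$ by $\nabla\pi=(1-P_0)\hat h$ and $\pi(0)=0$. It is harmonic in $B_5$, where $\hat h$ vanishes. Put
$$
\hat k=\mathcal Cv^+-\mathcal E\nabla\pi+\nabla\big((1-\chi)\pi\big),\qquad k=R_Q\hat k .
$$
This field is supported in $\overline{B_3}$ and constant on $B_{3/2}$. The inner field is
$$
W^+(t)=S(t)U_0^{\rm in}+\int_0^tS(t-s)f(s)\,ds,\qquad f=\mathcal L_\omega W+N(U)-h-k .\tag{5.4}
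$$
In $\Omega$ we have $f=\operatorname{div}(\psi G)-k$. So $f$ is supported in $\overline{B_6}$. It is rigid on $\mathscr B$, and $\widetilde f=f$. We set
$$
\Lambda(U,W)=(v^+,W^+),\qquad U^+=\mathcal ER_Qv^++W^+ .
$$

### 5.2. Estimates

Define
$$
M(t)=t^{1/4}\|U\|_6+t^{1/2}\|U\|_\infty+t|\omega|,\qquad \mu(t)=M(t)\big(\|U\|_{\rm K}+\|W\|_{\rm in}+|\sigma|\big),
$$
$$
n(t)=t^{1/4}\|U^+\|_6+t^{1/2}\|U^+\|_\infty+t|\omega_{U^+}|+\sum_{r=3,6,\infty}t^{1-\frac3{2r}}\|\nabla u^+\|_r .
$$

**Proposition 5.1.** *Let $E=\|U_0\|_3+\sup\mu$. Then*
$$
\|v^+\|_{\rm out}+\|W^+\|_{\rm in}+\sup n\le CE,\qquad\|\hat k(t)\|_{W^{1,6}}\le CEt_*^{-3/4}(1+t)^{-1}.\tag{5.5}
$$
*Moreover,*
$$
\limsup_{t\to0}\big(n+\|U^+-U_0\|_3\big)\le C\limsup_{t\to0}\mu,\qquad \limsup_{t\to\infty}\big(n+\|U^+\|_3\big)\le C\limsup_{t\to\infty}\mu,\tag{5.6}
$$
*the latter when $T=\infty$.*

*Proof. Step 1: the sources.* We have $|\eta|\le C\|U\|_\infty$ and $|\omega|\le CMt_*^{-1/4}(1+t)^{-1}$. In $\Omega$,
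$$
|H|\le C\big(\|U\|_\infty|u|+|\omega||x||w|\big),
$$
$$
|h|+|f+k|\le C|u-\eta|\big(|\nabla u|+|u|\mathbf 1_{\Omega_6}\big)+C|\omega|\big(|w|+\langle x\rangle|\nabla w|\big).
$$
On $\mathscr B$ we have $|f+k|\le C|\omega|(|\eta_W|+|\omega|+|\sigma|)$.

By (3.3), the term containing $|u-\eta|$ has $L^p$ norm at most $C\|U\|_\infty(\|\nabla u\|_p+|\omega|)$. Its $L^2(\Omega_6)$ norm is at most $C\|U\|_6\|u\|_{W^{1,3}}$. The terms containing $w$ are controlled by the weighted part of $\|W\|_{\rm in}$; for large $t$ they are $O(\mu t^{-4/3})$. Hence, for $p=3,6$,
$$
\|H\|_p\le C\mu t^{-a_p-\frac12},\qquad\|h\|_p\le C\mu t^{-a_p-1},\tag{5.7}
$$
$$
\|f+k\|_6\le C\mu t_*^{-5/4}(1+t)^{-1},\qquad \|f+k\|_2\le C\mu t^{-3/4}\quad(t\le2).\tag{5.8}
$$

*Step 2: the outer field.* Writing $\hat h=\operatorname{div}\hat H$, we bound the $L^p$ norm of the integral in (5.3) by
$$
CE\int_0^t(t-s)^{-1/2}s^{-a_p-\frac12}ds=CEt^{-a_p}.
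$$
For its gradient we use $\hat H$ on $(0,t/2)$ and $\hat h$ on $(t/2,t)$. This gives
$$
CE\int_0^{t/2}(t-s)^{-1}s^{-a_p-\frac12}ds+CE\int_{t/2}^t(t-s)^{-1/2}s^{-a_p-1}ds=CEt^{-a_p-\frac12}.
$$
Thus $\|v^+\|_{\rm out}\le CE$. The same splitting with the $L^6$-$L^\infty$ estimate gives $\|\nabla v^+\|_\infty\le CEt^{-1}$.

Near the body we use (3.5). For $j\ge1$ and $t\ge2$,
$$
\|\nabla^jv^+\|_{\infty,B_4}\le CE\Big(t^{-1}+\int_0^{t/2}t^{-5/4}s^{-3/4}ds+\int_{t/2}^t(1+t-s)^{-3/4}s^{-5/4}ds\Big)\le CEt^{-1}.
$$
For $t\le2$ the bound is $CE$, using $\hat H$ throughout. On $B_5$ we have $\nabla\pi=-P_0\hat h$. So (3.5) at time zero bounds every derivative of $\pi$ on $B_4$ by $C\min\{\|H\|_6,\|h\|_6\}$. With (3.1), this proves the estimate of $\hat k$ in (5.5). Consequently $f$ itself satisfies (5.8), with $E$ in place of $\mu$.

*Step 3: the inner field.* Let $t\le2$, and let $(j,r)\in\{0,1\}\times\{3,6\}$ or $(j,r)=(1,\infty)$. Apply (2.4) to (5.4). On $(t/2,t)$ use the $L^6$ bound of $f$ if $j=1$ and $r\ge6$. In all other cases use its $L^2$ bound. The result is
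$$
\|\nabla^jW^+\|_r\le CEt^{-\frac j2-\frac12+\frac3{2r}}.
$$
For $t\ge2$, (4.2) bounds $\|W^+\|_6+\|\nabla w^+\|_6+\|\nabla w^+\|_\infty$ by
$$
CE\Big(t^{-9/8}+\int_1^t(t-s)_*^{-3/4}(1+t-s)^{-9/8}s^{-1}ds\Big)\le CEt^{-1}.
$$
These bounds control the first part of $\|W^+\|_{\rm in}$, and the weighted part on $B_8$.

The field $W^+$ is continuous in $L^2$ up to $t=0$ and locally bounded in $L^3$, so Lemma 3.1 applies. For $|x|>8$ and $j=0,1$ it gives
$$
|x|^{\frac94+j}|\nabla^jw^+|\le CE\Big((1+t)^{-3/8}+\int_0^t\frac{ds}{(1+t-s)^{3/8}s_*^{3/4}(1+s)}\Big)\le CE(1+t)^{-1/3}.
$$
Since $|x|^{-5/4}\in L^3\cap L^6(\{|x|>8\})$, we obtain $\|W^+\|_{\rm in}\le CE$. The bound on $n$ follows from (5.1), (3.1) and the estimates of $\|\nabla v^+\|_\infty$ and $\|\nabla w^+\|_\infty$.

*Step 4: the limits.* With $Q$ fixed, $(v^+,W^+)$ depends linearly on $U_0$, $H$ and $f+k$. Steps 2 and 3 used the last two only through (5.7) and (5.8).

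Consider first the contribution of $U_0$. By (5.5) and density we may take $U_0$ smooth, compactly supported and rigid near $\overline{\mathscr B}$. Its contribution to both left sides of (5.6) then vanishes. At $t=0$ this uses the strong continuity of $R_{Q(t)}$. At infinity, $v^+$ is a heat flow with integrable data, $\hat k=O(t^{-2})$, and the left side of (4.2) for $W^+$ is $O(t^{-9/8})$.

The sources contribute at most $C\sup_{(0,t)}\mu$ at time $t$, which proves the first inequality.

For the second, fix $s_0>0$. The sources restricted to $(s_0,\infty)$ contribute at most $C\sup_{(s_0,\infty)}\mu$. For those restricted to $(0,s_0)$, the estimates above give, as $t\to\infty$,
$$
\|v^+\|_p+t^{1/2}\|\nabla v^+\|_p=O(t^{-1/2}),\qquad \|\nabla v^+\|_\infty+\|\nabla v^+\|_{C^3(B_4)}=O(t^{-5/4}),
$$
$$
\|W^+\|_6+\|\nabla w^+\|_6+\|\nabla w^+\|_\infty=O(t^{-9/8}).
$$
Finally, $\|W^+\|_3+t^{1/2}\|\nabla w^+\|_3=O(t^{-1/6})$ in all cases, by the bound on $\|W^+\|_{\rm in}$. Letting $s_0\to\infty$ completes the proof. ∎

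**Lemma 5.1.** *The field $U^+$ is continuous on $(0,T)$ with values in $\widetilde X_3$, and weakly continuous at $t=0$ with $U^+(0)=U_0$. It solves*
$$
\partial_tU^++AU^+=\mathbb P\big(\mathcal L_\omega(\mathcal ER_Qv^++W)+N(U)\big),\tag{5.9}
$$
*and it has the local regularity stated in Theorem 2.2.*

*Proof.* The continuity follows from (5.3), (5.4), (5.7) and (5.8). Locally in $(0,T)$, $\hat h$ is bounded in $L^6$ and $f$ is bounded in $L^2$. By maximal regularity of the heat equation, $\partial_tv^+$ and $\nabla^2v^+$ lie in $L^6_{\rm loc}((0,T);L^6)$. Since $A_2$ is self-adjoint and nonnegative, $\partial_tW^+$ and $AW^+$ lie in $L^2_{\rm loc}((0,T);X_2)$.

Apply $\mathcal E$ to $\partial_tv^+=\Delta v^++\hat h-\nabla\pi$. As $\mathcal E\hat h=\hat h$, we get
$$
(\partial_t-\Delta)\mathcal Ev^++\nabla\big((1-\chi)\pi\big)=\hat h+\hat k .
$$
By (5.2), the field $y=\mathcal ER_Qv^+=R_Q\mathcal Ev^+$ therefore satisfies
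$$
\partial_ty-\Delta y+\nabla\pi'=\mathcal R_\omega y+h+k\quad\text{in }\mathbb R^3,
$$
where the pressure $\pi'$ vanishes on $B_2$. Since $y$ is constant near $\overline{\mathscr B}$, we have $\mathcal R_\omega y=\mathcal L_\omega y$, and (3.2) applies. Adding $\partial_tW^++AW^+=\mathbb Pf$ gives (5.9). The pressure is the sum of $\pi'$ and the pressure of $W^+$. ∎

## 6. Proof of Theorem 2.2

### 6.1. Existence and decay

Let $\mathcal Z_\varepsilon$ be the set of pairs $(v,W)$ with $\|v\|_{\rm out}+\|W\|_{\rm in}\le\varepsilon$. For such a pair, define $Q$ from $\omega=\omega_W$ and put
$$
U=\mathcal ER_Qv+W,\qquad\Gamma(v,W)=\Lambda(U,W).
$$
Then $\omega_U=\omega_W$, and $\|U\|_{\rm K}\le C\varepsilon$ by (5.1). By (5.5) there are $C_0,\varepsilon_0>0$ such that $\Gamma$ maps $\mathcal Z_\varepsilon$ into itself whenever
$$
2C_0\|U_0\|_3\le\varepsilon\le\varepsilon_0,\qquad|\sigma|\le\varepsilon_0 .\tag{6.1}
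$$

Changing $Q$ costs one derivative and one power of $|x|$, and the difference of two rotations may grow in time. We therefore use a weaker distance. Write $\delta$ for the difference of the quantities belonging to two pairs, and set
$$
\lambda(t)=t^{-1/4}e^t,\qquad \mathbf d=\sup\lambda(t)^{-1}\big(\|\delta v\|_6+\|\langle x\rangle\delta W\|_6\big).
$$
The set $\mathcal Z_\varepsilon$ is complete for $\mathbf d$, by weak lower semicontinuity of the norms defining it.

**Proposition 6.1.** *If $\varepsilon_0$ is small enough and (6.1) holds, then $\Gamma$ is a contraction of $(\mathcal Z_\varepsilon,\mathbf d)$.*

*Proof.* We have $|\delta\omega|+|\delta\eta_W|\le C\lambda\mathbf d$. Since $|(Q_1Q_2^\top)'|\le C|\delta\omega|$, also
$$
|\delta Q|\le C\int_0^t|\delta\omega|\,ds\le Ct_*\lambda\mathbf d .
$$
Join $O_1,O_2\in SO(3)$ by a geodesic and integrate (5.2) along it. On any rotation invariant open set, and for $j=0,1$, this gives
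$$
\|\langle x\rangle^j(R_{O_1}-R_{O_2})a\|_6\le C|O_1-O_2|\big(\|\langle x\rangle^ja\|_6+\|\langle x\rangle^{j+1}\nabla a\|_6\big).\tag{6.2}
$$
The quantities $\|v\|_{W^{1,6}}$, $\|\langle x\rangle w\|_6$ and $\|\langle x\rangle^2\nabla w\|_6$ are at most $C\varepsilon t_*^{-3/4}$. The factor $t_*$ in $|\delta Q|$ absorbs this singularity, and so
$$
\|\delta U\|_{6,B_6}+\|\langle x\rangle\delta\hat w\|_{6,\{|x|>5\}}+|\delta(Q\eta)|+|\delta(Q\omega)|\le C\lambda\mathbf d .\tag{6.3}
$$

*The outer field.* With $\hat\theta=(Q\omega)\times x$,
$$
\hat H=(1-\psi)\big\{\hat w\otimes\hat\theta-\hat\theta\otimes\hat w-(v+\hat w)\otimes(v+\hat w-Q\eta)\big\}.
$$
Here $v$ appears without any rotation. Hence (6.3) gives
$$
\|\delta\hat H\|_6+\|\delta G\|_{6,\Omega_6}\le C\varepsilon t_*^{-1/2}\lambda\mathbf d .
$$
We shall use the elementary inequality
$$
\int_0^t(t-s)_*^{-1/2}s_*^{-1/2}\lambda(s)\,ds\le C\lambda(t).\tag{6.4}
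$$
Applied to (5.3), it yields $\|\delta v^+\|_6\le C\varepsilon\lambda\mathbf d$. By (3.5) and (3.1) it also yields $\|\delta\hat k\|_6\le C\varepsilon t_*^{-1/2}\lambda\mathbf d$. By (6.2) and (5.5), the same bound holds for $\delta k$.

*The inner field.* Near $\partial\Omega$, the difference $u-w$ equals the constant $\eta-\eta_W$. On $\partial\Omega$ we have $\nu\cdot(u-\eta)=\nu\cdot\theta$ and $\nu\cdot w=\nu\cdot(\eta_W+\theta)$. Therefore
$$
G\nu=-(\nu\cdot\theta)(\eta-\eta_W)-\{\nu\cdot(\eta_W+\theta)\}\theta\quad\text{on }\partial\Omega,
$$
and so $|\delta(G\nu)|\le C\varepsilon\lambda\mathbf d$. On $\mathscr B$ we have $|\delta(f+k)|\le C\varepsilon_0\lambda\mathbf d$. Integrating $\operatorname{div}(\psi\,\delta G)$ by parts and using the trace inequality, we obtain, for $\Phi$ rigid on $\mathscr B$,
$$
|\langle\delta f,\Phi\rangle_\rho|\le C\varepsilon_0t_*^{-1/2}\lambda\mathbf d\,\big(\|\nabla\phi\|_{6/5,\Omega_6}+\|\Phi\|_{6/5,B_6}\big).\tag{6.5}
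$$
Use (6.5) at time $s$ with $\Phi=S(t-s)\Psi$, where $\Psi\in L^{6/5}_{\rm R}$. By duality, (2.4) and (6.4), we get $\|\delta W^+\|_6\le C\varepsilon_0\lambda\mathbf d$.

Estimate (6.5) also gives $\|\delta f\|_*\le C\varepsilon_0t_*^{-1/2}\lambda\mathbf d$. Since $\delta W^+(0)=0$, Lemma 3.1 and (6.4) give $|\delta w^+|\le C\varepsilon_0\lambda\mathbf d\,|x|^{-9/4}$ for $|x|>8$. Altogether,
$$
\|\delta v^+\|_6+\|\langle x\rangle\delta W^+\|_6\le C\varepsilon_0\lambda\mathbf d ,
$$
which proves the proposition. ∎

Take $T=\infty$ and $\varepsilon=2C_0\|U_0\|_3$, and let $(v,W)$ be the fixed point of $\Gamma$. Then $U^+=U$, so Lemma 5.1 shows that $U$ solves (2.3) and is a strong solution. The bounds (2.8) follow from (5.5), (5.1) and interpolation.

At the fixed point $\mu\le C\varepsilon_0M\le C\varepsilon_0n$, and $n$ is bounded. If $\varepsilon_0$ is small, (5.6) forces $n(t)\to0$ both as $t\to0$ and as $t\to\infty$. Then $\mu\to0$ at both ends. By (5.6) again, $U(t)\to U_0$ in $L^3$ as $t\to0$, and $\|U(t)\|_3\to0$ as $t\to\infty$. Hence $U$ is a Kato solution, and (2.9) follows by interpolation.

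### 6.2. Uniqueness

We show that, for a short time, every Kato solution with small data comes from a fixed point of $\Gamma$. Let $U$ be a Kato solution with $\|U_0\|_3\le\varepsilon_1$, where $\varepsilon_1$ is small compared with $\varepsilon_0$, and let $|\sigma|\le\varepsilon_0$. By the definition of a Kato solution and the Gagliardo–Nirenberg inequality, $\|U\|_{\rm K}\le C\varepsilon_1$ on a short interval $(0,T)$ with $T\le1$.

Keep $U$, and hence $\omega$ and $Q$, fixed. The map $W\mapsto W^+$ defined by $\Lambda(U,\cdot)$ is affine. By the proof of Proposition 5.1, its linear part has norm at most $C\|U\|_{\rm K}<1/2$ for $\|\cdot\|_{\rm in}$. Let $W$ be its fixed point and $v=v^+$ the associated outer field. By (5.5), $(v,W)\in\mathcal Z_{\varepsilon_0}$.

Put $D=U-\mathcal ER_Qv-W$. By Lemma 5.1,
$$
\partial_tD+AD=\mathbb P\mathcal L_\omega D,\qquad D(0)=0,
$$
and $Y=\sup(\|D\|_3+t^{1/2}\|\nabla d\|_3)$ is finite.

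Test this equation with $R_{Q(t)}\phi$, where $\phi\in C_0^\infty(\{|x|>1\})$ is solenoidal. By (5.2) and the skew-symmetry of $\mathcal R_\omega$, the field $\hat D$ satisfies the hypotheses of Lemma 3.1 with $f=0$. Hence $|d|+|x||\nabla d|\le CY|x|^{-9/4}$ for $|x|>8$, and consequently
$$
\|\mathcal L_\omega D(t)\|_3\le CYt^{-1/2}.
$$
The weak formulation now extends to all test functions in $D_{3/2}(A)\cap D_2(A)$, by Section 3.1. Testing with $S(t-s)\Psi$ gives
$$
D(t)=\int_0^tS(t-s)\mathcal L_\omega D(s)\,ds .
$$
By (2.4), $Y\le CT^{1/2}Y$. So $D=0$ if $T$ is small.

Thus $U=\mathcal ER_Qv+W$ and $\omega_W=\omega$. This means that $(v,W)$ is a fixed point of $\Gamma$ in $\mathcal Z_{\varepsilon_0}$. By Proposition 6.1, any two Kato solutions with the same data of size at most $\varepsilon_1$ agree near $t=0$.

Finally, choose $\varepsilon_*$ so small that the solution of Section 6.1 satisfies $\|U(t)\|_3\le\varepsilon_1$ for all $t$. Suppose that another Kato solution agrees with it on $[0,t_0]$. The time shifts of both by $t_0$ are Kato solutions with the same small data, so they agree beyond $t_0$. By continuity, the two solutions coincide on their common interval of existence. The proof of Theorem 2.2 is complete. ∎
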